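\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\End}{End}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\dn}{\mathsf{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\title{Integral forms of hook Specht modules at the prime two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\ZZ_2\Sym_n$-lattices in the Specht module labelled by a hook $(n-k,1^k)$. We parameterise them, for every $k$, by lattices for hyperoctahedral groups. We deduce that, for fixed $k$ and large $n$, the number of isomorphism classes depends only on $n \bmod 2^k$ and the $2$-adic valuation of $n$. We also show that this number can be as large as $2^{ck^2/\log k}$. As an application, we settle the cases $k=2$ and $k=3$, which are the subject of a conjecture of Danz and Hofmann, and compute the corresponding Solomon zeta functions. We also count the lattices for $k=4$ and $k=5$ when $n$ is odd.
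\end{abstract}

\maketitle

\section{Introduction}

An integral form of a rational representation of a finite group is an invariant full lattice. Craig and Plesken found all integral forms of the reflection representation of the symmetric group $\Sym_n$ \cite{Craig,Plesken77}. Feit extended their work to Weyl groups \cite{Feit}, and Hofmann computed the Solomon zeta functions in the case of $\Sym_n$ \cite{Hofmann}. The next family to consider consists of the exterior powers of the reflection representation. These are the Specht modules $S^{(n-k,1^k)}$ labelled by hooks.

The problem is local. Write $h_p(n,k)$ for the number of isomorphism classes of $\ZZ_p$-forms of $S^{(n-k,1^k)}$, and $\nu_p$ for the $p$-adic valuation. The number of classes of $\ZZ$-forms is $\prod_p h_p(n,k)$ \cite[\S~3]{DH}. If $p$ is odd and $1\le k\le n-2$, then $h_p(n,k)=\nu_p(n)+1$. This is \cite[Thm.~1.1]{DH}, and it is implicit in \cite[Thm.~VI.2]{Plesken83}. Thus only the prime $2$ remains. Twisting by the sign character gives $h_2(n,k)=h_2(n,n-1-k)$, so we assume throughout that $n\ge 2k+1$.

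Danz and Hofmann proved that $h_2(n,2)=3$ for odd $n$ and $h_2(n,2)=4$ for $n\equiv2\pmod 4$ \cite[Thm.~1.1]{DH}. They left open the case $k=2$ with $4\mid n$, and all cases with $k\ge3$. On the basis of computer calculations, they proposed formulas for the first of these cases and for $k=3$ \cite[Conj.~7.18]{DH}. The obstacle they identified is that little is known about hook Specht modules modulo $2$; see \cite{Murphy,Kapadia} for work on these modules.

In this paper we treat the prime $2$ without first analysing the reduction modulo $2$. We find a simple set of generators for the order by which $\ZZ_2\Sym_n$ acts, and we read off the lattices from these generators.

Let $W(\rho,i)$ be the $\QQ_2$-space spanned by the squarefree monomials of degree $i$ in $\rho$ variables. The hyperoctahedral group $B_\rho$ acts on it by permuting the variables and changing their signs. Let $\cL(\rho,i)$ be the set of $B_\rho$-stable full $\ZZ_2$-lattices in $W(\rho,i)$. Singling out one variable $y_1$ gives
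$$W(\rho,i)=W(\rho-1,i)\oplus y_1W(\rho-1,i-1).$$
Our main result is the following.

\begin{theorem}\label{main}
Let $k\ge2$ and $n\ge 2k+3$. Put $m=\lfloor (n-1)/2\rfloor$, $j=\lfloor k/2\rfloor$ and $j^-=\lfloor (k-1)/2\rfloor$. The $\ZZ_2\Sym_n$-stable full lattices in $S^{(n-k,1^k)}_{\QQ_2}$ are in bijection with the following set, and the bijection respects inclusions and scalar multiples.
\begin{enumerate}[\rm(a)]
\item For odd $n$, the set is $\cL(m,j)$ if $k$ is even and $\cL(m-1,j)$ if $k$ is odd.
\item For even $n$, it is the set of pairs $(N^+,N^-)\in\cL(m,j)\times\cL(m-1,j^-)$ such that
$$\varpi N^+\subseteq N^-\qquad\text{and}\qquad n\,\iota N^-\subseteq N^+.$$
Here $\iota$ and $\varpi$ are the inclusion and projection for the summand of $W(m,j)$ identified above with $W(m-1,j^-)$.
\end{enumerate}
\end{theorem}

The values $n=2k+1$ and $n=2k+2$ are covered by Propositions \ref{towers} and \ref{even}, in a slightly less compact form. We do not obtain a closed formula for $h_2(n,k)$ for general $k$. The next theorem shows that, for each $k$, a finite computation determines it for all $n$. It also shows that the list of forms becomes very long as $k$ grows, in contrast with the odd primes.

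\begin{theorem}\label{growth}
\begin{enumerate}[\rm(a)]
\item Fix $k\ge2$. For $n>10k$, the number $h_2(n,k)$ depends only on $n\bmod 2^k$ and $\nu_2(n)$. There are integers $a_k>0$ and $b_k$ such that $h_2(n,k)=a_k\nu_2(n)+b_k$ for all $n>10k$ divisible by $2^k$.
\item There are constants $c_1,c_2>0$ such that, for all large $k$,
$$2^{c_1k^2/\log k}\le\max\{h_2(n,k): n\ge 2k+3,\ n\text{ odd}\}\le 2^{c_2k^4}.$$
\end{enumerate}
\end{theorem}

As an application, we determine the lattices for small $k$. Parts (a) and (b) below settle both cases of the Danz--Hofmann conjecture, and (a) also recovers their two known values.

\begin{theorem}\label{explicit}
\begin{enumerate}[\rm(a)]
\item For $n\ge5$, we have $h_2(n,2)=3$ if $n$ is odd, and $h_2(n,2)=3\nu_2(n)+1$ if $n$ is even.
\item For $n\ge7$, we have
$$h_2(n,3)=\begin{cases}3&\text{if $n$ is odd},\\ 8&\text{if }n\equiv2\pmod4,\\ 9\nu_2(n)+1&\text{if }n\equiv0\pmod 4.\end{cases}$$
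\item For odd $n\ge11$, we have $h_2(n,4)=h_2(n+2,5)=17,\ 11,\ 21,\ 9$ according as $n\equiv1,\ 3,\ 5,\ 7\pmod 8$.
\end{enumerate}
\end{theorem}

Section \ref{sec_order} gives the generators of the order. Modulo $2$, they come from a symplectic Lie algebra. The link between symmetric and symplectic groups in characteristic $2$ was studied by Gow and Kleshchev \cite{GK}. Here we need it over $\ZZ_2$.

In Section \ref{sec_weights}, we decompose lattices into weight spaces when $n$ is odd. The resulting combinatorics is familiar from Howe duality for symplectic groups \cite{AR}, but our arguments are direct. In Section \ref{sec_main}, we reduce even $n$ to odd $n$ and prove Theorem \ref{main}.

We prove Theorem \ref{growth} in Section \ref{sec_growth}. Part (a) uses $2$-adic continuity in the degree of the symmetric group, an idea that appears in work of Harman \cite{Harman}. Part (b) uses an endomorphism algebra studied by Doty, Erdmann and Henke \cite{DEH}. Section \ref{sec_explicit} contains the proof of Theorem \ref{explicit} and the zeta functions.

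\section{Exterior powers and the image of the group ring}\label{sec_order}

\begin{notation}
Put $R=\ZZ_2$, $K=\QQ_2$ and $[m]=\{1,\dots,m\}$. Let $Q=\{x\in R^n:\sum x_i=0\}$, with the standard bilinear form, and let $V=KQ$. The Specht module is $\ext^kV$, and the Specht lattice is $\ext^kQ$ \cite[\S~5]{DH}. Since $\ext^kV$ is absolutely simple, two stable full lattices are isomorphic exactly when one is a scalar multiple of the other. We usually omit the wedge sign in products.

We identify $a\otimes b\in V\otimes V$ with the endomorphism $x\mapsto(b,x)a$ of $V$. For $\phi\in V\otimes V$, let $E(\phi)$ be the derivation of $\ext V$ extending $\phi$. The map $E$ is a homomorphism of Lie algebras, and $E(a\otimes b)$ is contraction with $b$ followed by multiplication by $a$.
\end{notation}

\begin{lemma}\label{generators}
The image $\Lambda$ of $R\Sym_n$ in $\End(\ext^kV)$ is generated, as an $R$-algebra, by the operators $E(\phi)$ with $\phi\in Q\otimes Q$ symmetric and the operators $2E(\phi)$ with $\phi\in Q\otimes Q$ arbitrary.
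\end{lemma}
\begin{proof}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $R^n$. The transposition $(s\,t)$ acts on $V$ as $1-a\otimes a$, where $a=\epsilon_s-\epsilon_t$. Since $a\wedge a=0$, it acts on $\ext^kV$ as $1-E(a\otimes a)$. So $\Lambda$ is generated by these operators $E(a\otimes a)$. It remains to show that $\Lambda$ contains all the operators in the statement.

The vectors $a_s=\epsilon_s-\epsilon_n$ with $s<n$ form a basis of $Q$. The tensors $a_s\otimes a_s$ and $(a_s-a_t)\otimes(a_s-a_t)$ span the symmetric tensors in $Q\otimes Q$. For $s\ne t$ we have $(a_s,a_t)=1$, and hence
$$[a_s\otimes a_s,\;a_t\otimes a_t]=a_s\otimes a_t-a_t\otimes a_s.$$
Adding the symmetric tensor $a_s\otimes a_t+a_t\otimes a_s$ shows that $2E(a_s\otimes a_t)\in\Lambda$.
\end{proof}

Put $m=\lfloor(n-1)/2\rfloor$, so that $k\le m$. Let $U$ consist of the vectors in $Q$ supported on the first $2m+1$ coordinates. The form on $U$ is even and has determinant $2m+1$, so it is symplectic modulo $2$. Fix a basis $\mathcal B=\{e_1,f_1,\dots,e_m,f_m\}$ of $U$ lifting a symplectic basis of $U/2U$.

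For $a\in\mathcal B$, let $a'$ be the other member of its pair. Let $\partial_a$ be contraction with the element of the dual basis corresponding to $a$. A \emph{form of degree $k$} is an $\Sym_{2m+1}$-stable full lattice in $\ext^kKU$.

\begin{corollary}\label{ops}
A full lattice in $\ext^kKU$ is a form if and only if it is stable under the operators
$$2a\partial_b,\qquad a\partial_{a'},\qquad a\partial_{b'}+b\partial_{a'}\quad(a\neq b),\qquad a,b\in\mathcal B.$$
\end{corollary}
\begin{proof}
Apply Lemma \ref{generators} to $\Sym_{2m+1}$. As $U$ is unimodular, the operators $2E(\phi)$ have the same span as the operators $2a\partial_b$. Modulo this span, we have $E(a\otimes b)\equiv a\partial_{b'}$.
\end{proof}

\section{Weight spaces and hyperoctahedral lattices}\label{sec_weights}

\subsection{Squarefree monomials}

Put $y_s=e_sf_s$ and $y_J=\prod_{s\in J}y_s$. For $P\subseteq[m]$, let $W(P,i)$ and $W_R(P,i)$ be the spans over $K$ and $R$ of the $y_J$ with $J\subseteq P$ and $|J|=i$. Let $B(P)$ be the group of signed permutations of the $y_s$ with $s\in P$. Let $x_J$ be the projection onto the span of the monomials divisible by $y_J$. The sign change of $y_s$ acts as $1-2x_s$.

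For distinct $s,t\in P$, write $F\in W(P,i)$ as
$$F=F_0+y_sF_s+y_tF_t+y_sy_tF_{st},$$
with coefficients not involving $y_s$ or $y_t$. For such $F$, and for $G\in W(P\setminus\{s,t\},i-1)$, we define
$$\dn_{st}F=F_s+F_t,\qquad \up_{st}G=(y_s+y_t)G.$$
Let $\gamma$ be the signed permutation $y_s\mapsto-y_t$, $y_t\mapsto-y_s$, and let $l\in P\setminus\{s,t\}$. Direct expansion gives
\begin{gather}
F-(s\,t)F=(y_s-y_t)(F_s-F_t),\qquad F-\gamma F=\up_{st}\dn_{st}F,\label{reflect}\\
\dn_{st}\bigl((l\,t)\,\up_{st}G\bigr)=G.\label{zigzag}
\end{gather}

\begin{lemma}\label{conductor}
The image of $RB(P)$ in $\End W(P,i)$ contains $2^i\End W_R(P,i)$. Hence every $B(P)$-stable full lattice has a multiple lying between $2^iW_R(P,i)$ and $W_R(P,i)$.
\end{lemma}
\begin{proof}
For $|J|=i$, the product $\prod_{s\in J}2x_s$ is $2^i$ times the projection onto $Ky_J$. Permutations act transitively on the $y_J$, which gives the first claim. For the second, scale the lattice so that it lies in $W_R(P,i)$ but not in $2W_R(P,i)$.
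\end{proof}

\subsection{Towers}

Put $\lambda=m-k$ and $j=\lfloor k/2\rfloor$. A \emph{tower} is a sequence $(N_0,\dots,N_j)$ with $N_i\in\cL(\lambda+2i,i)$ such that
$$\up_{st} N_{i-1}\subseteq N_i\qquad\text{and}\qquad \dn_{st} N_i\subseteq N_{i-1}\qquad(1\le i\le j),$$
where $s,t$ are the last two elements of $[\lambda+2i]$.

The \emph{weight} $\mu$ of a monomial in $\ext^kU$ is the set of $a\in\mathcal B$ such that $a$ occurs in the monomial and $a'$ does not. Its \emph{support} $T\subseteq[m]$ is the set of indices of the pairs that meet $\mu$. Let $u_\mu$ be the product of the elements of $\mu$, in increasing order of index. The monomials of weight $\mu$ span $u_\mu W([m]\setminus T,i)$, where $|T|=k-2i$. Note that $|[m]\setminus T|=\lambda+2i$.

\begin{proposition}\label{towers}
Let $0\le k\le m$. The forms of degree $k$ are in bijection with the towers. The form attached to $(N_i)$ is $\bigoplus_\mu u_\mu N_T$, where $T$ is the support of $\mu$, $|T|=k-2i$, and $N_T$ is obtained from $N_i$ by any bijection $[\lambda+2i]\to[m]\setminus T$.
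\end{proposition}
\begin{proof}
The operator $a\partial_{a'}$ replaces $a'$ by $a$ in monomials whose weight contains $a'$, and kills all other monomials. Hence $(a\partial_{a'})(a'\partial_a)$ is the projection onto the monomials whose weight contains $a$. By Corollary \ref{ops}, every form is therefore the direct sum of its weight components. Using $a\partial_{a'}$ again, we see that it equals $L=\bigoplus_\mu u_\mu N_T$ for full lattices $N_T$ depending only on the support of $\mu$.

We now determine when a lattice $L$ of this shape is a form. It is automatically stable under the $a\partial_{a'}$.

Let $a$ belong to the $s$-th pair. The operators $2a\partial_a$ and $a\partial_a+a'\partial_{a'}$ act on $u_\mu N_T$ as integers if $s\in T$, and as $2x_s$ otherwise. So $L$ is stable under them exactly when
\begin{enumerate}[(i)]
\item every $N_T$ is stable under sign changes.
\end{enumerate}

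Let $b$ belong to the $t$-th pair, where $t\ne s$. If $a\in\mu$ or $b\in\mu$, then both $a\partial_{b'}$ and $b\partial_{a'}$ kill $u_\mu F$. Otherwise, they send it into one and the same weight space. The new support and the coefficient of the image are as follows, with signs independent of $F$.
$$\begin{array}{l|c|c|c}
\text{case}&\text{new support}&a\partial_{b'}&b\partial_{a'}\\ \hline
s,t\notin T&T\cup\{s,t\}&\pm F_t&\pm F_s\\
a',b'\in\mu&T\setminus\{s,t\}&\pm y_sF&\pm y_tF\\
b'\in\mu,\ s\notin T,\ F=G+y_sH&(s\,t)T&\pm G&\pm y_tH
\end{array}$$
The remaining case is the third with $a$ and $b$ exchanged.

Assume (i). In each row, a sign change alters the relative sign of the two entries. Thus the signs in $a\partial_{b'}+b\partial_{a'}$ do not affect stability, and stability under this operator implies stability under $2a\partial_{b'}$. We conclude that $L$ is a form if and only if (i) and the following conditions hold:
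\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item $(s\,t)N_T\subseteq N_{(s\,t)T}$ whenever $s\notin T$ and $t\in T$;
\item $\dn_{st}N_T\subseteq N_{T\cup\{s,t\}}$ and $\up_{st}N_{T\cup\{s,t\}}\subseteq N_T$ whenever $s,t\notin T$ and $|T|\le k-2$.
\end{enumerate}

By \eqref{reflect}, conditions (i) and (iii) imply $(s\,t)N_T=N_T$ for $s,t\notin T$. With (ii), this gives $\pi N_T=N_{\pi T}$ for all $\pi\in\Sym_m$. So the family $(N_T)$ is determined by the lattices $N_i=N_{[m]\setminus[\lambda+2i]}$, and (i)--(iii) say precisely that it comes from a tower.
\end{proof}

\begin{proposition}\label{slice}
If $k<m$, then $(N_i)\mapsto N_j$ is an isomorphism from the poset of forms of degree $k$ onto $\cL(\lambda+2j,j)$. It sends $\ext^kU$ to $W_R([\lambda+2j],j)$.
\end{proposition}
\begin{proof}
Since $\lambda\ge1$, the index $l$ in \eqref{zigzag} exists at every level. Hence every tower satisfies $N_{i-1}=\dn_{st}N_i$, and $N_j$ determines the tower in an inclusion-preserving way.

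Conversely, given $N_i\in\cL(\lambda+2i,i)$, put $N_{i-1}=\dn_{st}N_i$. This lattice is full by \eqref{zigzag}, and it is stable under signed permutations of the remaining variables. By \eqref{reflect}, it satisfies $\up_{st}N_{i-1}\subseteq N_i$. So every $N_j$ extends to a tower. The last assertion is clear.
\end{proof}

\section{A classification of the $2$-adic forms}\label{sec_main}

Let $1\le k\le m$, and let $L$ and $L'$ be forms of degrees $k$ and $k-1$. The lattices
$$\partial L=\sum_{a\in\mathcal B}\partial_aL\qquad\text{and}\qquad UL'=\sum_{a\in\mathcal B}aL'$$
are forms of degrees $k-1$ and $k$, because contraction and multiplication are equivariant. We define
\begin{gather*}
\alpha(L,L')=\min\{x\in\ZZ:2^x\partial L\subseteq L'\},\qquad
\beta(L,L')=\min\{x\in\ZZ:2^xUL'\subseteq L\},\\
\delta(L,L')=\alpha(L,L')+\beta(L,L').
\end{gather*}
The integer $\delta(L,L')$ depends only on the isomorphism classes of $L$ and $L'$.

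Suppose that $n=2m+2$, and put $z=(1,\dots,1,1-n)$. Since $1-n$ is a unit, $Q$ is the orthogonal sum of $U$ and $Rz$. We have $(z,z)=n(n-1)$ and
$$\ext^kV=\ext^kKU\oplus z\,\ext^{k-1}KU.$$

\begin{proposition}\label{even}
Let $n=2m+2$ and $1\le k\le m$. The $\Sym_n$-stable full lattices in $\ext^kV$ are the lattices $L\oplus zL'$, where $L$ and $L'$ are forms of degrees $k$ and $k-1$ such that
$$\partial L\subseteq L'\qquad\text{and}\qquad n\,UL'\subseteq L.$$
Consequently,
\begin{equation}\label{count}
h_2(n,k)=\sum_{[L],[L']}\max\bigl(0,\ \nu_2(n)+1-\delta(L,L')\bigr),
\end{equation}
where the sum runs over the isomorphism classes of forms of degrees $k$ and $k-1$.
\end{proposition}
\begin{proof}
As $U$ is unimodular, its identity map is a symmetric tensor $\phi_0\in U\otimes U$. The operator $E(\phi_0)\in\Lambda$ acts on the two summands as $k$ and $k-1$. So $\Lambda$ contains both projections. Every stable lattice therefore has the shape $L\oplus zL'$, and $L$ and $L'$ are forms because $\Sym_{n-1}$ fixes $z$.

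By Lemma \ref{generators}, the remaining generators of $\Lambda$ are
$$E(z\otimes z),\qquad E(z\otimes u)+E(u\otimes z),\qquad 2E(z\otimes u)\qquad(u\in U).$$
The first is an integer multiple of a projection. The operator $E(z\otimes u)$ kills the second summand and maps the first into the second by contraction with $u$. The operator $E(u\otimes z)$ kills the first summand and sends $zv$ to $n(n-1)uv$. Thus $L\oplus zL'$ is stable if and only if it is stable under these two operators separately. This gives the two stated conditions.

Finally, $2^xL\oplus 2^yzL'$ is stable exactly when
\begin{equation}\label{range}
\alpha(L,L')\le x-y\le\nu_2(n)-\beta(L,L').
\end{equation}
Its isomorphism class is specified by $[L]$, $[L']$ and $x-y$. This proves \eqref{count}.
\end{proof}

Now assume $2\le k<m$. Of the forms $L$ and $L'$, let $L^+$ be the one of even degree and $L^-$ the other. Let $N^+\subseteq W([m],j)$ be the component of $L^+$ of empty weight. Let $e_1N^-$ be the component of $L^-$ of weight $\{e_1\}$, where $N^-\subseteq W([m]\setminus\{1\},j^-)$. By Proposition \ref{slice}, $N^\pm$ determines $L^\pm$.

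\begin{lemma}\label{delta}
Put
$$\alpha^+=\min\{x:2^x\varpi N^+\subseteq N^-\},\qquad \alpha^-=\min\{x:2^x\iota N^-\subseteq N^+\}.$$
Then $(\alpha,\beta)=(\alpha^+,\alpha^-)$ if $k$ is even, and $(\alpha,\beta)=(\alpha^-,\alpha^+)$ if $k$ is odd. Moreover, $\delta(L,L')\le k-1$.
\end{lemma}
\begin{proof}
Consider the contractions $\partial_a$ and the multiplications by $a$, for $a\in\mathcal B$. Let $\xi_a$ denote the family going from the degree of $L^+$ to that of $L^-$, and $\eta_a$ the family going back.

Each $\xi_a$ maps the empty weight space to a weight space whose support is a single index. Up to sign and relabelling, this map is $\varpi$. Indeed, for $F=G+y_1H$ we have $\partial_{f_1}F=-e_1H$ and $e_1F=e_1G$. Likewise, each $\eta_a$ reaches the empty weight from exactly one weight, whose support is a single index. Up to sign and relabelling, this map is $\iota$.

The set of $v$ such that $2^x\xi_av\in L^-$ for all $a$ is a form. It is bounded because the $\xi_a$ have no common kernel. By Proposition \ref{slice}, it contains $L^+$ if and only if it contains $N^+$, that is, if and only if $2^x\varpi N^+\subseteq N^-$.

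Similarly, the empty weight component of the form $\sum_a\eta_aL^-$ is the sum of the $\Sym_m$-translates of $\iota N^-$. So $2^x\sum_a\eta_aL^-\subseteq L^+$ if and only if $2^x\iota N^-\subseteq N^+$. This proves the first claim.

For the second, scale $N^+$ and $N^-$ as in Lemma \ref{conductor}. Then $\alpha^+\le j^-$ and $\alpha^-\le j$, and $j+j^-=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis gives $k<m$. Part (a) is Proposition \ref{slice}, since $\lambda+2j$ equals $m$ for even $k$ and $m-1$ for odd $k$.

For (b), combine Propositions \ref{slice} and \ref{even} with Lemma \ref{delta}. If $k$ is even, we obtain the stated conditions. If $k$ is odd, we obtain $\iota N^-\subseteq N^+$ and $n\varpi N^+\subseteq N^-$, and we replace $N^-$ by $n^{-1}N^-$.
\end{proof}

\section{Periodicity and growth of the number of forms}\label{sec_growth}

We use the following facts from \cite{James}. For $\rho\ge2i$, the $\Sym_\rho$-module $W(\rho,i)$ is the sum of the Specht modules $S^{(\rho-l,l)}$ with $0\le l\le i$. For $\rho>2l$, the reduction of $S^{(\rho-l,l)}$ modulo $2$ has an absolutely simple quotient $D^{(\rho-l,l)}$. Its composition factors are among the $D^{(\rho-l',l')}$ with $l'\le l$, and each occurs at most once. The trivial module occurs only if every power of $2$ in the binary expansion of $l$ also appears in that of $\rho+1$ \cite[Thm.~24.15]{James}.

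Sign changes act trivially on $W_R/2W_R$. So, by the Brauer--Nesbitt theorem, for $\rho>2i$ and $N\in\cL(\rho,i)$ the composition factors of $N/2N$ are among the $D^{(\rho-l,l)}$ with $l\le i$. Each has multiplicity at most $i+1$.

\subsection{Periodicity}

Fix $k\ge2$ and assume $m\ge5k$. Let $r$ be the least integer with $2^r>j$, so that $r\le j$ and $2^r\le k$. Let $g$ be the integer with
$$2j+1\le g\le2j+2^r\qquad\text{and}\qquad m-g\equiv-1\pmod{2^r}.$$
Then $g\le2k$, and $g$ depends only on $m\bmod 2^r$.

Let $H$ be the symmetric group on $\{g+1,\dots,m\}$, and let $\varepsilon$ be the operator of averaging over $H$. Let $P$ be $[m]$ or $[m]\setminus\{1\}$, and let $i\le j$. Write $C$ for the image of $RB(P)$ in $\End W(P,i)$.

Let $\sigma_l$ be the $l$-th elementary symmetric polynomial in $y_{g+1},\dots,y_m$. The space $\varepsilon W(P,i)$ has the basis
$$v_I=y_I\,\sigma_{i-|I|}\qquad(I\subseteq P\cap[g],\ |I|\le i).$$

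\begin{lemma}\label{periodic}
We have $\varepsilon\in C$. The map $N\mapsto\varepsilon N$ is an isomorphism from the poset of full $C$-lattices in $W(P,i)$ onto the poset of full $\varepsilon C\varepsilon$-lattices in $\varepsilon W(P,i)$. As a ring of matrices in the basis $(v_I)$, the order $\varepsilon C\varepsilon$ depends on $m$ only through $m\bmod2^{k-1}$.
\end{lemma}
\begin{proof}
The $H$-constituents of $W(P,i)$ are of the form $S^{(m-g-l,l)}$ with $l\le j<2^r$. Since $2^r$ divides $m-g+1$, only the one with $l=0$ has a trivial composition factor modulo $2$. Hence a primitive idempotent of $RH$ belonging to the trivial module acts as $\varepsilon$, and so $\varepsilon\in C$.

For $l\le i$, the module $D^{(|P|-l,l)}$ is generated by the image of the polytabloid $\prod_{s=1}^l(y_{2s}-y_{2s+1})$. This vector is fixed by $H$, so $\varepsilon$ does not kill $D^{(|P|-l,l)}$. For a full $C$-lattice $N$, the quotient $N/C\varepsilon N$ therefore has no simple quotient, and $N=C\varepsilon N$. Conversely, if $Y$ is a full $\varepsilon C\varepsilon$-lattice, then $CY$ is full by Lemma \ref{conductor}, and $\varepsilon CY=Y$. This proves the second claim.

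The order $C$ is spanned by the operators $2^{|J|}\pi x_J$, where $\pi$ is a permutation of $P$ and $|J|\le i$. The operator $\varepsilon\pi x_J\varepsilon$ is unchanged if we multiply $\pi x_J$ on either side by elements of $H$. Put $g'=2g+j$, so that $g'\le m$. Multiplying on the right, we may assume that $J$ and $\pi^{-1}(P\cap[g])$ lie in $[g']$. Multiplying on the left, we may then assume that $\pi$ fixes every index greater than $g'$. We are left with a finite set of pairs $(\pi,J)$ that depends on $m$ only through $g$.

For $I'\subseteq P\cap[g']$ with $|I'|\le i$, let $w_{I'}$ be $y_{I'}$ times the elementary symmetric polynomial of degree $i-|I'|$ in $y_{g'+1},\dots,y_m$. Then $v_I$ is the sum of the $w_{I'}$ with $I'\cap[g]=I$. The operator $\pi x_J$ sends $w_{I'}$ to $w_{\pi I'}$ if $J\subseteq I'$, and to $0$ otherwise. Counting monomials gives
$$\varepsilon w_{I'}=\binom{m-g'}{i-|I'|}\binom{m-g}{i-|I|}^{-1}v_I,\qquad I=I'\cap[g].$$
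The denominator is odd, because $m-g\equiv-1\pmod{2^r}$.

For $l<2^r$, Vandermonde's identity shows that $\binom xl\bmod2^j$ depends only on $x\bmod2^{j+r-1}$. As $j+r-1\le k-1$, the matrices of our spanning operators depend, modulo $2^j$, only on $m\bmod2^{k-1}$. Finally, $(v_I)$ is an $R$-basis of $\varepsilon W_R(P,i)$, so Lemma \ref{conductor} shows that $\varepsilon C\varepsilon$ contains $2^j$ times every integral matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(a)]
If $n>10k$, then $m\ge5k$. The residue of $n$ modulo $2^k$ determines the parity of $n$ and the residue of $m$ modulo $2^{k-1}$. For odd $n$, the claim follows from Theorem \ref{main}(a) and Lemma \ref{periodic}.

Let $n$ be even. The maps $\iota$ and $\varpi$ commute with $\varepsilon$, and their matrices in the bases $(v_I)$ are the same for all $m$ in our residue class. Both $\varpi N^+$ and $\iota^{-1}N^+$ belong to $\cL(m-1,j^-)$. By Lemma \ref{periodic}, the inclusions in Lemma \ref{delta} may therefore be tested after applying $\varepsilon$. So the multiset of integers $\delta(L,L')$ in \eqref{count} depends only on $n\bmod2^k$. This proves the first assertion.

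If $2^k\mid n$, then $\nu_2(n)\ge k>\delta(L,L')$. So \eqref{count} is the sum of the terms $\nu_2(n)+1-\delta(L,L')$, which proves the second assertion.
\end{proof}

\subsection{Growth}

\begin{proof}[Proof of Theorem \ref{growth}(b)]
Put $\rho=\lambda+2j$ and $W_R=W_R([\rho],j)$. By Theorem \ref{main}(a), we must count the classes in $\cL(\rho,j)$.

By the facts recalled above, each lattice has at most $(j+1)2^{j+1}$ maximal stable sublattices, and $W_R/2^jW_R$ has length at most $j(j+1)^2$. Lemma \ref{conductor} now gives
$$h_2(n,k)\le\bigl(1+(j+1)2^{j+1}\bigr)^{j(j+1)^2},$$
which implies the upper bound.

For the lower bound, put $\overline W=W_R/2W_R$. The nonzero $\FF_2\Sym_\rho$-submodules of $\overline W$ lift to pairwise nonisomorphic members of $\cL(\rho,j)$. We construct many such submodules.

Let $r$ now be the largest integer with $2^r\le j+1$, and choose $n$ so that $\lambda=2^r$. Define operators on squarefree monomials by
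$$X^{(a)}y_J=\sum_{I\subseteq J,\ |I|=a}y_{J\setminus I},\qquad Y^{(a)}y_J=\sum_{I\cap J=\emptyset,\ |I|=a}y_{J\cup I}.$$
These are the divided powers for an action of $\mathfrak{sl}_2$ commuting with $\Sym_\rho$, in which $W(\rho,j)$ has weight $\lambda$. Put $\theta_a=Y^{(a)}X^{(a)}\in\End W_R$. The commutation formula for divided powers \cite[Lem.~26.2]{Humphreys} gives
$$\theta_a\theta_b=\sum_{c=\max(a,b)}^{a+b}\binom ca\binom cb\binom{\lambda+a+b}{a+b-c}\theta_c;$$
compare \cite{DEH}.

Let $a,b<2^r$. Modulo $2$, the last binomial coefficient equals $\binom{a+b}c$. By Lucas's theorem, the coefficient of $\theta_c$ is odd exactly when the binary expansion of $c$ contains those of $a$ and $b$ and is contained in that of $a+b$. The lowest digit shared by $a$ and $b$, if there is one, is absent from $a+b$. Hence, on $\overline W$, we have $\theta_a\theta_b=\theta_{a+b}$ if $a$ and $b$ share no digit, and $\theta_a\theta_b=0$ otherwise.

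The $(I,J)$ entry of $\theta_a$ is $\binom{|I\cap J|}{j-a}$. It is $1$ if $|I\setminus J|=a$ and $0$ if $|I\setminus J|>a$. So $\theta_0,\dots,\theta_{2^r-1}$ are linearly independent on $\overline W$. They span an algebra
$$\mathcal E\simeq\FF_2[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2).$$

This algebra is local and self-injective, and it acts faithfully. Thus $\overline W$ has a free $\mathcal E$-summand, and distinct ideals $\mathfrak a$ of $\mathcal E$ give distinct $\Sym_\rho$-submodules $\mathfrak a\overline W$. The part of $\mathcal E$ of degree $\lfloor r/2\rfloor$ has dimension $d=\binom r{\lfloor r/2\rfloor}$. Any subspace of it, together with all elements of higher degree, forms a nonzero ideal. Hence $h_2(n,k)\ge2^{\lfloor d^2/4\rfloor}$. Since $2^r\ge k/4$, we have $d\gg k/\sqrt{\log k}$, as required.
\end{proof}

\section{Explicit formulas for hooks with short legs}\label{sec_explicit}

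For $\rho\ge2$, put
$$D_\rho=\{F\in R^\rho:\textstyle\sum F_s\in2R\},\qquad D_\rho^*=R^\rho+R(\tfrac12,\dots,\tfrac12).$$
We identify $W(\rho,1)$ with $K^\rho$.

\begin{proposition}\label{three}
Let $k\in\{2,3\}$ and $m\ge k$, and put $\rho=m-k+2$. Up to scalars, there are exactly three forms of degree $k$. They are the forms $L^k_1$, $L^k_0$, $L^k_{-1}$ attached to the towers
$$(R,D_\rho),\qquad(R,R^\rho),\qquad(R,D_\rho^*).$$
\end{proposition}
\begin{proof}
Scale a tower so that $N_0=R$. The tower conditions say that $N_1$ is stable under signed permutations, contains all $y_s\pm y_t$, and satisfies $F_s\pm F_t\in R$ for all $F\in N_1$ and $s\neq t$. The last two conditions amount to $D_\rho\subseteq N_1\subseteq D_\rho^*$.

If $N_1\subseteq R^\rho$, then $N_1$ is $D_\rho$ or $R^\rho$. Otherwise, choose $F\in N_1\setminus R^\rho$. Then $2x_sF$ is a unit multiple of $y_s$, and so $N_1=D_\rho^*$. All three lattices are stable.
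\end{proof}

In degree $1$, a tower consists of $N_0$ alone, so $L^1_0=U$ is the only form up to scalars. Put $\kappa=1$ if $m$ is odd and $\kappa=2$ if $m$ is even. This is the least integer such that $2^\kappa D_{m-1}^*\subseteq D_{m-1}$.

\begin{proposition}\label{matrices}
Let $k\in\{2,3\}$ and $m\ge k$. Write $\alpha_{\sigma\tau}=\alpha(L^k_\sigma,L^{k-1}_\tau)$ and $\beta_{\sigma\tau}=\beta(L^k_\sigma,L^{k-1}_\tau)$, with indices in the order $1,0,-1$. For $k=2$, we have
$$(\alpha_{\sigma0})=(0,0,1),\qquad(\beta_{\sigma0})=(1,0,0).$$
For $k=3$, we have
$$(\alpha_{\sigma\tau})=\begin{pmatrix}0&0&0\\1&0&0\\\kappa&1&1\end{pmatrix},\qquad
(\beta_{\sigma\tau})=\begin{pmatrix}1&1&\kappa\\0&0&1\\0&0&0\end{pmatrix}.$$
\end{proposition}
\begin{proof}
For $\sigma\ge0$, the least $x$ with $2^xL^k_\sigma\subseteq L^k_\tau$ is $0$ if $\sigma\ge\tau$ and $1$ otherwise. For $\sigma=-1$ and $k=3$, it is $\kappa,1,0$ for $\tau=1,0,-1$. It therefore suffices to identify the forms $\partial L$ and $UL'$.

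For $k=2$, we have $\partial L^2_1=\partial L^2_0=U$ and $\partial L^2_{-1}=\frac12U$. We also have $UL^1_0=L^2_0$. This gives the stated values.

Let $k=3$, and let $(R,N_1)$ be the tower of $L^3_\sigma$. Contracting a monomial with support of size three gives $0$ or a monomial with support of size two. Contracting $e_sF$, where $F\in N_1$, gives $0$, or $F$, or a coordinate of $F$ times a monomial with support of size two. Thus the tower of $\partial L^3_\sigma$ begins with $R$ if $\sigma\ge0$, and with $\frac12R$ if $\sigma=-1$. Its second term is spanned by the $\Sym_m$-translates of $N_1\oplus0$. Hence
$$\partial L^3_1=L^2_1,\qquad\partial L^3_0=L^2_0.$$
The translates of $2D_{m-1}^*\oplus0$ span $D_m+R(1,\dots,1,0)$. So $2\partial L^3_{-1}$ equals $L^2_1$ if $m$ is odd, and $L^2_0$ if $m$ is even. This gives the first matrix.

Now let $(R,N_1)$ be the tower of $L^2_\tau$. Multiplying the monomials with support of size two by elements of $\mathcal B$ yields all monomials of degree three, up to sign. Multiplying $F\in N_1$ by $e_s$ or $f_s$ deletes its $s$-th coordinate. Hence
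$$UL^2_1=UL^2_0=L^3_0,\qquad UL^2_{-1}=L^3_{-1},$$
and the second matrix follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
For odd $n$, parts (a) and (b) are Proposition \ref{three}. Let $n=2m+2$ and $\nu=\nu_2(n)$. We apply \eqref{count} and Proposition \ref{matrices}.

For $k=2$, the values of $\delta$ are $1,0,1$, so $h_2(n,2)=3\nu+1$. For $k=3$, the value $0$ occurs once, the value $\kappa$ occurs twice, and the six remaining values are $1$. If $4\mid n$, then $m$ is odd and $h_2(n,3)=(\nu+1)+8\nu$. If $n\equiv2\pmod4$, then $\kappa=2$ and $\nu=1$, so $h_2(n,3)=2+6$.

We turn to (c). Put $\rho=(n-1)/2\ge5$. In both cases, we must count the towers $(R,N_1,N_2)$ with $N_2\in\cL(\rho,2)$. As in Proposition \ref{three}, the lattice $N_1$ is $D_{\rho-2}$, $R^{\rho-2}$ or $D^*_{\rho-2}$. The maps $\up_{st}$ and $\dn_{st}$ are adjoint for the forms that make the monomials orthonormal. Taking dual lattices therefore shows that $D_{\rho-2}$ and $D^*_{\rho-2}$ contribute equally.

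We regard $F\in W(\rho,2)$ as a weighting of the $e=\binom\rho2$ edges of a complete graph. Write $|F|$ for its total weight and $\deg_sF$ for the total weight at the vertex $s$.

\emph{The case $N_1=R^{\rho-2}$.} The tower conditions are $D_e\subseteq N_2\subseteq D_e^*$. The lattices $D_e$, $R^e$ and $D_e^*$ are stable. Further intermediate lattices exist only when $e$ is even. There are then two, each of the form $D_e+RF$ with $F\notin R^e$, and both are stable under permutations. Since $2x_sF$ has $\rho-1$ odd entries, they are stable under sign changes exactly when $\rho$ is odd. So this case contributes $5$ if $\rho\equiv1\pmod4$, and $3$ otherwise.

\emph{The case $N_1=D_{\rho-2}$.} The conditions are $A\subseteq N_2\subseteq A'$. Here $A$ is spanned by the products $(y_s\pm y_t)(y_u\pm y_v)$ with distinct indices. The lattice $A'$ consists of those $F$ such that $F_s\pm F_t\in D_{\rho-2}$ for all $s\neq t$, in the notation of Section \ref{sec_weights}.

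The lattice $A$ contains $2D_e$. Modulo $2$, it is the Specht module of dimension $e-\rho$. By comparing dimensions, this is the space of graphs with even degrees and an even number of edges. As $4$ divides $|F|$ for each generator of $A$, we obtain
$$A=\{F\in R^e:\ |F|\in4R,\ \deg_sF\in2R\text{ for all }s\}.$$
The lattice $A'\cap R^e$ consists of the integral $F$ whose degrees all have the same parity. We have $A'\subseteq R^e$ for odd $\rho$. For even $\rho$, the lattice $A'$ is spanned by $A'\cap R^e$ and $(\frac12,\dots,\frac12)$.

It follows that $F\mapsto(|F|,\deg_1F)$ identifies $A'/A$ with a subgroup $\Gamma$ of $K/4R\times K/2R$. Permutations act trivially on $\Gamma$, and $2x_s$ acts by $(u,v)\mapsto(2v,2v)$. We count the stable subgroups.

If $\rho$ is odd, then $\Gamma=R/4R\times0$, and there are $3$. If $\rho$ is even, then $\Gamma$ has order $16$. It is generated by $R/4R\times R/2R$ and
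$$\omega=\bigl(\tfrac14\rho(\rho-1),\ \tfrac12(\rho-1)\bigr).$$
We sort the stable subgroups by their image in the second coordinate.
\begin{enumerate}[(i)]
\item If the image is $0$, there are $3$ subgroups.
\item If the image is $R/2R$, stability is equivalent to containing $(2,0)$. There are again $3$ subgroups.
\item If the image is $\frac12R/2R$, stability is equivalent to containing the cyclic group $\Gamma_0=\langle(1,1)\rangle$ of order $4$. We have $2\omega\in\Gamma_0$ exactly when $\rho\equiv2\pmod4$. In that case $\Gamma/\Gamma_0$ is a Klein four-group, and there are $3$ subgroups. Otherwise $\Gamma/\Gamma_0$ is cyclic, and there is $1$.
\end{enumerate}
Thus this case contributes $7,3,9,3$ for $\rho\equiv0,1,2,3\pmod4$. Doubling these numbers and adding $3,5,3,3$ gives $17,11,21,9$.
\end{proof}

Recall that the Solomon zeta function of a lattice $M$ is $\zeta(M;s)=\sum_X|M/X|^{-s}$, summed over its stable sublattices of finite index \cite{Solomon}.

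\begin{corollary}
Let $k\in\{2,3\}$ and $n\ge2k+1$. Put $t=2^{-s}$, $d=\binom{2m}k$ and $f=\binom{n-1}k$. Put $(w,w')=(1,0)$ if $k=2$, and $(w,w')=(2m,1)$ if $k=3$. Then the Specht lattice over $\ZZ_2\Sym_n$ satisfies
$$(1-t^f)\,\zeta(\ext^kQ;s)=
\begin{cases}
1+t^w+t^{d-w}&\text{if $n$ is odd},\\[2pt]
\displaystyle\sum_{\sigma,\tau}\ \sum_{l=\alpha_{\sigma\tau}}^{\nu_2(n)-\beta_{\sigma\tau}}t^{\,dl+\sigma w+\tau w'+f\max(0,-\tau)}&\text{if $n$ is even},
\end{cases}$$
where $\sigma$, $\tau$, $\alpha_{\sigma\tau}$ and $\beta_{\sigma\tau}$ are as in Proposition \ref{matrices}.
\end{corollary}
\begin{proof}
There are $w$ weights with support of size $k-2$. Hence $2^xL^k_\sigma$ lies in $\ext^kU=L^k_0$ exactly when $x\ge\max(0,-\sigma)$, and its index is then $2^{dx+\sigma w}$. Summing gives the formula for odd $n$.

For even $n$, the stable lattices are the $2^{y+l}L^k_\sigma\oplus2^yzL^{k-1}_\tau$ with $\alpha_{\sigma\tau}\le l\le\nu_2(n)-\beta_{\sigma\tau}$, by \eqref{range}. Since $\alpha_{\sigma\tau}\ge\max(0,-\sigma)$, such a lattice lies in $\ext^kQ$ exactly when $y\ge\max(0,-\tau)$. Its index is $2^{dl+\sigma w+\tau w'+fy}$, and we sum over $y$.
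\end{proof}

\end{document}
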